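\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vol}{\operatorname{vol}}

\title{\textbf{$\mathcal C^2$ diffeomorphisms have symbolic extensions:\\ a proof by packing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We give a short proof of D.~Burguet's theorem that a $\mathcal C^2$ diffeomorphism of a compact surface is a factor of a subshift on finitely many symbols, together with his bound on the entropy of the extension. To each orbit segment we attach a convex set in a Euclidean space. Separated segments get disjoint sets, and a single comparison of volumes gives the required estimate of the entropy at small scales. The proof works in every dimension.

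\section{Introduction}

Let $T$ be a homeomorphism of a compact metric space $X$. A \emph{symbolic extension} of $T$ is a subshift $(Y,S)$ on a finite alphabet together with a continuous surjection $\pi:Y\to X$ such that $\pi\circ S=T\circ\pi$. The infimum of $h_{top}(S)$ over these extensions is written $h_{sex}(T)$. M.~Boyle and T.~Downarowicz \cite{BD} showed that both the existence of such extensions and the value of $h_{sex}(T)$ are decided by the way entropy appears at small scales.

On a compact manifold the answer depends on smoothness. Symbolic extensions always exist in class $\mathcal C^\infty$ \cite{Buz,BFF} and may fail to exist in class $\mathcal C^1$ \cite{DN}. T.~Downarowicz and S.~Newhouse \cite{DN} conjectured that class $\mathcal C^2$ is enough. After the case of the interval was settled by T.~Downarowicz and A.~Maass \cite{DM}, D.~Burguet obtained the following result, where $R(T)=\lim_n\frac1n\log^+\sup_x\|D_xT^n\|$.

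\begin{theo}[Burguet \cite{B1}]\label{intro}
Every $\mathcal C^2$ diffeomorphism $T$ of a compact surface has a symbolic extension, and
$$h_{sex}(T)\le h_{top}(T)+2R(T).$$
\end{theo}

We know of three proofs. The original one \cite{B1} covers Bowen balls by rectangles bounded by finite time stable and unstable curves, which are built by induction on time. The second \cite{B2} reduces the problem to curves by Newhouse's volume growth estimate \cite{N}, which rests on Pesin theory, and reparametrizes these curves in the manner of Yomdin. It applies to $\mathcal C^r$ surface maps for all $r>1$, gives sharper constants, and was carried over to three-dimensional diffeomorphisms in \cite{BL}. The third is the recent proof by C.~Luo and D.~Yang \cite{LY} of the conjecture for $\mathcal C^{1,\alpha}$ maps in all dimensions. It needs neither Pesin theory nor Yomdin theory, and it is the closest to ours. Its main object is the linearized orbit operator
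$$L_y(v_0,\dots,v_n)=\big(v_{j+1}-D_{T^jy}T\,v_j\big)_{0\le j<n}.$$
A Bowen ball is covered there by smaller and smaller sets. The cost of each refinement depends on the number of singular values of $L_y$ below a threshold that varies with the scale, and a combinatorial estimate is needed to pass between the Bowen metric and a mean square metric.

We use the same operator, but we pack instead of covering, and we do so only once. Regard the orbit segment of $y$ as a point of a Euclidean space, and thicken it by the image under the adjoint $L_y^*$ of a product of small balls. Taylor's formula shows in a few lines that the sets so obtained do not meet (Lemma~\ref{disjoint}). Their volume is given by a determinant, and those that come from one Bowen ball fit into a product of boxes. Comparing volumes finishes the estimate. There is no induction on time or on scale, no count of small singular values, and no sorting of points by their rate of expansion. To turn the estimate into a symbolic extension we use, like all three earlier proofs, the abstract theory of \cite{BD}, which involves no smoothness.

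The statements proved here are known: Theorems~\ref{super} and~\ref{entropy} below are, up to the form of the error term, cases of Theorems A and B of \cite{LY}. The determinant bound of Lemma~\ref{volume} also appears, with another proof, within the proof of Lemma~3.1 of \cite{LY}. The plan of bounding small scale entropy by the defect of continuity of Lyapunov exponents is that of \cite{DM,B1}. Our contribution is the packing argument. It is related to two classical ideas: M.~Gromov's use of the manifold of orbit segments to bound entropy by volume \cite{G}, and the disjointness of short normal segments to a set of positive reach \cite{F}.

Section~2 collects the general facts that we quote. Section~3 states the results and reduces them to one inequality on separated sets. Section~4 introduces the convex sets, and Section~5 proves the inequality. Section~6 discusses the scope of the method.

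\section{Preliminaries}

We write $\M(X,T)$ for the set of invariant Borel probability measures with the weak star topology, and $h(\mu)=h_T(\mu)$ for the entropy, which is an affine function of $\mu$. Partitions are finite and Borel, and $P^n=\bigvee_{j=0}^{n-1}T^{-j}P$. The Bowen ball $B(x,n,\epsilon)$ consists of the points $y$ whose orbit is $\epsilon$-close to that of $x$ at the times $0,\dots,n-1$. A set is $(n,\delta)$ separated if the orbits of any two of its points are more than $\delta$ apart at one of these times. For the standard properties of entropy we refer to \cite{W}.

\subsection{Entropy structure}

A partition is \emph{essential} if the boundaries of its elements are null for every invariant measure. A sequence of partitions $(P_k)$ is \emph{refining} if $P_{k+1}$ is finer than $P_k$ and the diameter of $P_k$ tends to $0$.

\begin{theo}[Lindenstrauss {\cite[Theorem 6.2]{L}}, with \cite{LW}]\label{lind}
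A homeomorphism of a compact metric space that has finite topological entropy and an infinite minimal factor admits a refining sequence of essential partitions.
\end{theo}

For such a sequence we put $h_k(\mu)=h(\mu,P_k)$. These functions form an entropy structure in the sense of \cite{BD,D}. For $l\ge k$, subadditivity gives
$$(h_l-h_k)(\mu)=\inf_{n\ge1}\frac1nH_\mu(P_l^n\,|\,P_k^n).$$
Each term is continuous in $\mu$ because the partitions are essential. Hence $h_l-h_k$ is upper semicontinuous.

\subsection{Symbolic extension entropy function}

For a symbolic extension $\pi$ and $\mu\in\M(X,T)$, let $h^\pi_{ext}(\mu)$ be the supremum of the entropies of the $S$-invariant measures that project to $\mu$. Let $h_{sex}(\mu)=\inf_\pi h^\pi_{ext}(\mu)$.

\begin{theo}[Boyle, Downarowicz {\cite[Theorem 5.5]{BD}}; see also {\cite[Chapter 9]{D}}]\label{bd}
Let $T$ be a homeomorphism of a compact metric space $X$, with finite topological entropy and with a refining sequence $(P_k)$ of essential partitions. Let $E\ge h$ be a bounded affine function on $\M(X,T)$ such that $E-h_k$ is upper semicontinuous for every $k$. Then $E=h^\pi_{ext}$ for some symbolic extension $\pi$.
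\end{theo}

\subsection{Lyapunov exponents}

From now on $M$ is a compact smooth manifold of dimension $d$ without boundary. We embed it in some $\R^N$, and use the Euclidean distance and the induced Riemannian metric. This choice affects neither $R(T)$ nor the Lyapunov exponents. Recall that a $\mathcal C^1$ map of $M$ has finite topological entropy.

For a linear map $A$ between Euclidean spaces, with singular values $s_i(A)$, put
$$\Phi(A)=\prod_i\max(1,s_i(A))=\max_{k\ge0}\|\Lambda^kA\|.$$
This function is continuous, at least $1$, and submultiplicative. For a $\mathcal C^1$ map $T:M\to M$ and $\mu\in\M(M,T)$ we may therefore define
$$g_m(\mu)=\frac1m\int\log\Phi(D_xT^m)\,d\mu(x),\qquad g(\mu)=\lim_m g_m(\mu)=\inf_m g_m(\mu).$$
Each $g_m$ is continuous and affine, so $g$ is bounded, nonnegative and affine.

Let $\chi_1(x)\ge\dots\ge\chi_d(x)$ be the Lyapunov exponents at $x$. By Oseledets' theorem and bounded convergence, $g(\mu)=\int\sum_i\max(\chi_i,0)\,d\mu$. As in \cite{B1}, let $\overline{\chi_0^+}(\mu)=\int\max(\chi_1,0)\,d\mu$ be the average, over the ergodic components of $\mu$, of the positive part of the top exponent. Then
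\begin{equation}\label{compare}
g(\mu)\le d\,\overline{\chi_0^+}(\mu)\le d\,R(T).
\end{equation}

\section{Statements}

\begin{theo}[Main Theorem]\label{super}
Every $\mathcal C^2$ diffeomorphism $T:M\to M$ has a symbolic extension $\pi$ with $h^\pi_{ext}=h+g$. In particular, when $M$ is a surface,
$$h_{sex}(\mu)\le h(\mu)+2\overline{\chi_0^+}(\mu)\qquad\text{for all }\mu\in\M(M,T).$$
\end{theo}

The last inequality is the Main Theorem of \cite{B1}, and it follows from the first assertion by (\ref{compare}). Theorem~\ref{intro} follows too, since by the variational principle the subshift has topological entropy $\sup(h+g)\le h_{top}(T)+dR(T)$.

We shall obtain the Main Theorem from an estimate that is uniform over all invariant measures, ergodic or not. Let $\omega$ be the volume of the closed unit ball $\B$ of $\R^N$, and put $C=8^N/\omega$. What matters is that $C$ does not depend on the map.

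\begin{theo}\label{entropy}
Let $T:M\to M$ be a $\mathcal C^2$ map and let $m\ge1$. There is $\epsilon_m>0$ such that every partition $P$ of diameter less than $\epsilon_m$ and every $\mu\in\M(M,T)$ satisfy
$$h(\mu)+g(\mu)\le h(\mu,P)+g_m(\mu)+\frac{\log C}{m}.$$
\end{theo}

\begin{proof}[Proof of Theorem \ref{super} assuming Theorem \ref{entropy}]
Suppose first that $T$ has a refining sequence $(P_k)$ of essential partitions. Put $E=h+g$ and fix $k$. For each $m$ choose $l(m)\ge k$ such that $P_{l(m)}$ has diameter less than $\epsilon_m$. The function
$$u_m=h_{l(m)}-h_k+g_m+\frac{\log C}{m}$$
is upper semicontinuous. By Theorem~\ref{entropy} and the inequality $h_{l(m)}\le h$,
$$E-h_k\le u_m\le E-h_k+(g_m-g)+\frac{\log C}{m}.$$
Thus $E-h_k=\inf_m u_m$ is upper semicontinuous, and Theorem~\ref{bd} gives the extension.

In general, let $T'$ be the product of $T$ with an irrational rotation of the circle. It is a $\mathcal C^2$ diffeomorphism of $M\times\mathbb S^1\subset\R^{N+2}$, and by Theorem~\ref{lind} the first case applies to it. Let $\mu'$ be a $T'$-invariant measure projecting to $\mu$. Then $h(\mu')=h(\mu)$ because the rotation has zero entropy, and $g(\mu')=g(\mu)$ because it is an isometry. So the extension of $T'$, followed by the projection onto $M$, is the required extension of $T$.
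\end{proof}

Theorem~\ref{entropy} is in turn the integrated form of the following inequality, in which each point of a separated set is counted with a weight equal to its volume expansion.

\begin{prop}\label{main}
For every $\mathcal C^2$ map $f:M\to M$ there is $\epsilon>0$ with the following property. If $x\in M$, $n\ge1$, $0<\delta\le\epsilon$, and $\mathcal E\subset B(x,n+1,\epsilon)$ is $(n+1,\delta)$ separated for $f$, then
$$\sum_{y\in\mathcal E}\Phi(D_yf^n)\ \le\ W_n(x):=\Big(\frac{4\epsilon}{\delta}\Big)^{N}C^{n+1}\prod_{j=0}^{n-1}\Phi(D_{f^jx}f).$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{entropy} assuming Proposition \ref{main}]
Let $\epsilon_m=\epsilon$ be given by the proposition for $f=T^m$. In this proof, refinements of partitions and Bowen balls refer to $f$.

Fix $\eta>0$. We use a device from Misiurewicz's proof of the variational principle (see \cite[Theorem 8.6]{W}). Take a partition that nearly realizes $h_f(\mu)$, shrink its elements to compact sets $Q_1,\dots,Q_q$ of almost the same measure, and call the remainder $Q_0$. In this way we get partitions $Q=\{Q_0,\dots,Q_q\}$ and $Q'=\{Q_0,M\setminus Q_0\}$ with
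$$h_f(\mu,Q)\ge h_f(\mu)-\eta,\qquad H_\mu(Q')\le\eta.$$
Choose $\delta\in(0,\epsilon]$ smaller than all the mutual distances of $Q_1,\dots,Q_q$.

Let $\xi=(P\vee Q')^{n+1}$ and $\zeta=\xi\vee Q^{n+1}$. An atom $A$ of $\xi$ lies in $B(x,n+1,\epsilon)$ for each $x\in A$. Two points of $A$ visit $Q_0$ at the same times in $\{0,\dots,n\}$. If they lie in different atoms of $\zeta$, then at one of the remaining times they are in different compact sets $Q_i$, so they are $(n+1,\delta)$ separated. For $Z\in\zeta$ put $w(Z)=\sup_{y\in Z}\Phi(D_yf^n)$. Applying the proposition to an arbitrary choice of one point in each $Z\subset A$, we get
$$\sum_{Z\subset A}w(Z)\le W_n(x)\qquad\text{for all }x\in A.$$
Suppose $\mu(A)>0$ and write $\mu_A=\mu(\,\cdot\,|A)$. By concavity of the logarithm,
$$\sum_{Z\subset A}\mu_A(Z)\log\frac{w(Z)}{\mu_A(Z)}\le\log\sum_{Z\subset A}w(Z)\le\int\log W_n\,d\mu_A,$$
where null atoms contribute $0$ on the left. Multiplying by $\mu(A)$ and summing over $A$ gives
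$$H_\mu(\zeta|\xi)+\int\log\Phi(D_yf^n)\,d\mu(y)\le\int\log W_n\,d\mu .$$
The integral on the left is at least $nm\,g(\mu)$. By invariance, the integral on the right equals $nm\,g_m(\mu)+(n+1)\log C+N\log(4\epsilon/\delta)$. Moreover
$$H_\mu(Q^{n+1})\le H_\mu(\xi)+H_\mu(\zeta|\xi)\le H_\mu(P^{n+1})+(n+1)\eta+H_\mu(\zeta|\xi).$$
We divide by $n$, let $n\to\infty$ and then let $\eta\to0$, to obtain
$$h_f(\mu)+m\,g(\mu)\le h_f(\mu,P)+m\,g_m(\mu)+\log C.$$
Since $h_f(\mu)=m\,h_T(\mu)$ and $h_f(\mu,P)\le m\,h_T(\mu,P)$, the theorem follows.
\end{proof}

\section{Cells around orbit segments}

Fix a $\mathcal C^2$ map $f:M\to M$. Let $p$ be the nearest point projection from a tubular neighborhood of $M$ onto $M$. Multiplying $f\circ p$ by a cutoff function, we get a compactly supported $\mathcal C^2$ map $F:\R^N\to\R^N$ equal to $f\circ p$ near $M$. For $y\in M$ the derivative $D_yF^n$ is the orthogonal projection onto $T_yM$ followed by $D_yf^n$. Therefore
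\begin{equation}\label{same}
\Phi(D_yF^n)=\Phi(D_yf^n)\qquad(y\in M,\ n\ge1).
\end{equation}
Let $K>0$ be a Lipschitz constant of $DF$ on $\R^N$, and set
$$\epsilon=\frac1{2K}.$$

Fix $n\ge1$ and $0<\delta\le\epsilon$. Products of copies of $\R^N$ carry the Euclidean norm, $|v|^2=\sum_j|v_j|^2$. For $y\in M$ we write $y_j=f^jy$ and $\mathbf y=(y_0,\dots,y_n)$, and we define
$$L_y:(\R^N)^{n+1}\to(\R^N)^n,\qquad (L_yv)_j=v_{j+1}-D_{y_j}F\,v_j\quad(0\le j<n).$$
This map is onto, so its kernel has dimension $N$.

\begin{defi}
The \emph{cell} of $y$ is the compact convex subset of $(\R^N)^{n+1}$ given by
$$\Gamma(y)=\Big\{\mathbf y+L_y^*a+b\ :\ a\in(\epsilon\B)^n,\ \ b\in\ker L_y,\ \ |b|\le\delta/4\Big\}.$$
\end{defi}

Note that each coordinate of $a$ may have size $\epsilon$, however large $n$ is and however small $\delta$ is. The next lemma is the heart of the proof.

\begin{lem}\label{disjoint}
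If $y,z\in M$ are $(n+1,\delta)$ separated, then $\Gamma(y)\cap\Gamma(z)=\emptyset$.
\end{lem}

\begin{proof}
Put $v=\mathbf z-\mathbf y$, so that $|v|>\delta$. Since $v_{j+1}=F(z_j)-F(y_j)$, Taylor's formula at $y_j$ and at $z_j$ gives
$$|(L_yv)_j|\le\frac K2|v_j|^2,\qquad |(L_zv)_j|\le\frac K2|v_j|^2 .$$
Hence, for every $a\in(\epsilon\B)^n$,
$$|\langle v,L_y^*a\rangle|=|\langle L_yv,a\rangle|\le\frac{K\epsilon}{2}\sum_j|v_j|^2=\frac{|v|^2}{4},$$
and the same holds with $L_z$ in place of $L_y$. If the cells met, we could write $v=L_y^*a-L_z^*a'+b-b'$ with $a,a'\in(\epsilon\B)^n$ and $|b|,|b'|\le\delta/4$. Taking the scalar product with $v$ would give
$$|v|^2\le\frac{|v|^2}{4}+\frac{|v|^2}{4}+\frac{\delta|v|}{2},$$
that is $|v|\le\delta$, a contradiction.
\end{proof}

\begin{lem}\label{volume}
For every $y\in M$,
$$\vol\Gamma(y)\ge\omega^{n+1}\epsilon^{Nn}(\delta/4)^N\,\Phi(D_yf^n).$$
\end{lem}

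\begin{proof}
The map $L_y^*$ is a bijection onto $(\ker L_y)^\perp$, and it multiplies volumes by $\det(L_yL_y^*)^{1/2}$. Therefore
$$\vol\Gamma(y)=(\omega\epsilon^N)^n\det(L_yL_y^*)^{1/2}\cdot\omega(\delta/4)^N .$$
To compute the determinant, write $v=(u,w)$ with $u\in\R^N$ and $w\in(\R^N)^n$. The map $U:w\mapsto L_y(0,w)$ is triangular with ones on the diagonal. Put $Gu=(D_yF\,u,\dots,D_yF^n\,u)$. Then $(u,Gu)\in\ker L_y$, so $L_y(u,w)=U(w-Gu)$ and $L_yL_y^*=U(I+GG^*)U^*$. With $A=D_yF^n$ we have $G^*G\ge A^*A$ as quadratic forms, whence
$$\det(L_yL_y^*)=\det(I+GG^*)=\det(I+G^*G)\ge\det(I+A^*A)=\prod_i\big(1+s_i(A)^2\big)\ge\Phi(A)^2 .$$
We conclude by (\ref{same}).
\end{proof}

\section{Packing of Bowen balls}

We keep the notation of Section~4. It remains to see that the cells coming from one Bowen ball have little room.

\begin{lem}\label{room}
For every $x\in M$, the cells $\Gamma(y)$ with $y\in B(x,n+1,\epsilon)$ all lie in one compact set of volume at most
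$$(8\epsilon)^{N(n+1)}\prod_{j=0}^{n-1}\Phi(D_{x_j}f).$$
\end{lem}

\begin{proof}
Let $c=\mathbf y+L_y^*a+b$ be a point of such a cell. With the convention $a_{-1}=a_n=0$, its coordinates are
$$c_j=y_j+a_{j-1}-(D_{y_j}F)^*a_j+b_j\qquad(0\le j\le n).$$
Put $A_j=D_{x_j}F$ for $j<n$, and $A_n=0$. Then for $0\le j\le n$,
$$|c_j-x_j+A_j^*a_j|\le|y_j-x_j|+|a_{j-1}|+K|y_j-x_j|\,|a_j|+|b_j|\le\epsilon+\epsilon+\frac\epsilon2+\frac\epsilon4\le3\epsilon .$$
So $c$ belongs to the product $\prod_{j=0}^n\big(x_j+\epsilon(3\B+A_j^*\B)\big)$, which does not depend on $y$. In the principal axes of the ellipsoid $A_j^*\B$, the set $3\B+A_j^*\B$ lies in a box with sides $2(3+s_i(A_j))\le8\max(1,s_i(A_j))$. Its volume is thus at most $8^N\Phi(A_j)$. The lemma follows from (\ref{same}) and $\Phi(A_n)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
The cells of the points of $\mathcal E$ are pairwise disjoint by Lemma~\ref{disjoint}. Lemmas~\ref{volume} and~\ref{room} then give
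$$\omega^{n+1}\epsilon^{Nn}(\delta/4)^N\sum_{y\in\mathcal E}\Phi(D_yf^n)\ \le\ \sum_{y\in\mathcal E}\vol\Gamma(y)\ \le\ (8\epsilon)^{N(n+1)}\prod_{j=0}^{n-1}\Phi(D_{x_j}f).$$
As $C=8^N/\omega$, this is the stated inequality.
\end{proof}

This completes the proofs of Theorems~\ref{entropy}, \ref{super} and~\ref{intro}.

\section{Beyond $\mathcal C^2$ diffeomorphisms}

\subsection{Non-invertible maps}

Proposition~\ref{main} and Theorem~\ref{entropy} were proved for all $\mathcal C^2$ maps, and critical points are allowed. Invertibility was assumed in the Main Theorem only in order to quote Theorems~\ref{lind} and~\ref{bd} for homeomorphisms.

\subsection{Other regularities}

The second derivative entered only through the Lipschitz constant $K$, so the proof holds without change in class $\mathcal C^{1,1}$. It does depend on the Taylor remainder being quadratic, because Lemma~\ref{disjoint} compares this remainder with $|v|^2$. As it stands, it therefore does not recover the results of \cite{B2,LY} for H\"older derivatives, nor the factor $1/(r-1)$ obtained in \cite{B2} for $\mathcal C^r$ surface maps with $r>2$.

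\end{document}
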